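\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\pP}{\textup{(P)}}
\newcommand{\pD}{\textup{(D)}}
\newcommand{\pA}[1]{\textup{(A$_{#1}$)}}
\setlist[enumerate]{label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
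\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{introdefinition}{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Positivity of Fuglede--Kadison Determinants for\\ Locally Indicable and Elementary Amenable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every matrix over the complex group ring $\C\Gamma$ is of determinant class if $\Gamma$ is virtually locally indicable, or if $\Gamma$ is elementary amenable with a bound on the orders of its finite subgroups. In particular, injective square matrices over these rings have positive Fuglede--Kadison determinant. Wang, Wang and Yang recently obtained this positivity for semidirect products of a torsion-free abelian group with $\Z$, and proposed torsion-free elementary amenable groups as the next case. Our results follow from an extension theorem that assumes neither amenability nor soficity.

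In the other direction, we construct injective operators of determinant zero on $K\wr H$ whenever $\C K$ has a nontrivial projection and $H$ is not locally finite. Together these results decide the positivity question of Li and Thom for all metabelian groups, and for all groups $K\wr\Z$ with $K$ elementary amenable.
\end{abstract}

\noindent\textit{Keywords:} Fuglede--Kadison determinant, determinant class, locally indicable groups, elementary amenable groups, wreath products, Atiyah conjecture

\section{Introduction}\label{s1}

All groups in this paper are countable and discrete. A group $\Gamma$ acts on $\ell^2(\Gamma)$ by left translation, and this action identifies $\C\Gamma$ with a subalgebra of the group von Neumann algebra $\cN\Gamma$. Write $\tau$ for the canonical trace. For a matrix $A$ over $\cN\Gamma$, let $\mu_{|A|}$ be the spectral measure of $|A|=(A^*A)^{1/2}$ with respect to the unnormalized trace $\Tr\otimes\tau$. The \emph{rank} of $A$ is $\rk A=\mu_{|A|}((0,\infty))$. If $A$ is square, its \emph{Fuglede--Kadison determinant} \cite{FK} is
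\[
\det A=\exp\int_{[0,\infty)}\log s\,d\mu_{|A|}(s).
\]
A possibly rectangular matrix $A$ is \emph{of determinant class} if
\[
\int_{(0,1)}|\log s|\,d\mu_{|A|}(s)<\infty.
\]
For an injective square matrix this says that $\det A>0$. The condition is needed to define $L^2$-torsion \cite[Chap.~3]{Lueck}.

The standard proofs of determinant class use the arithmetic of the coefficients. Elek--Szab\'o treated integral matrices over sofic groups \cite{ES}. Li--Thom, in their work on the entropy of algebraic actions, proved positivity for injective matrices with algebraic coefficients over amenable groups. They then asked whether the restriction on the coefficients is necessary \cite[Lemma~3.12 and Question~3.13]{LT}.

\medskip
\noindent\textbf{The Li--Thom question.} Let $\Gamma$ be amenable. Does every injective $A\in M_d(\C\Gamma)$ satisfy $\det A>0$?
\medskip

Transcendental coefficients also arise, for arbitrary groups, when a chain complex is twisted by a finite-dimensional representation. L\"uck asked whether such twisting preserves determinant class \cite[Question~0.3]{LueckTwist}, and Duan proved positivity of the twisted $L^2$-torsion of irreducible $3$-manifolds \cite{Duan}. It is convenient to name three properties.

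\begin{introdefinition}
Let $m\ge1$ be an integer. A group $\Gamma$ has property
\begin{itemize}[leftmargin=3.5em]
\item[\pP] if every injective square matrix over $\C\Gamma$ has positive determinant;
\item[\pD] if every matrix over $\C\Gamma$ is of determinant class;
\item[\pA{m}] if every matrix over $\C\Gamma$ has rank in $\frac1m\Z$.
\end{itemize}
\end{introdefinition}

Thus \pD{} implies \pP. For a torsion-free group, \pA{1} is the strong Atiyah conjecture over $\C$. Linnell proved \pA{m} for elementary amenable groups whose finite subgroups have bounded order, with $m$ the least common multiple of these orders \cite{Linnell}. A group is \emph{locally indicable} if each of its nontrivial finitely generated subgroups maps onto $\Z$. Jaikin-Zapirain--L\'opez-\'Alvarez proved \pA{1} for such groups, and showed that \pA{1} is preserved by extensions with locally indicable quotient \cite{JL}. These theorems control the atom of $\mu_{|A|}$ at zero, but not the mass near zero.

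Less is known about \pD. It holds for virtually abelian groups by the theory of Mahler measure, and for virtually free groups by Sauer's theorem on Novikov--Shubin invariants \cite{Sauer}. For torsion-free amenable groups whose group ring is a domain, L\"uck reduced it to $1\times1$ matrices by Ore localization \cite[Lemma~7.12]{LueckTwist}.

The closest earlier result is due to Wang--Wang--Yang \cite[Theorem~1.3]{WWY}. They showed that $K\wr\Z$ fails \pP{} if $\C K$ contains a nontrivial projection, so the Li--Thom question has a negative answer in general. Combining Ore localization with a noncommutative Jensen inequality, they also proved \pP{} for $G\rtimes_\sigma\Z$ with $G$ torsion-free abelian. They asked which groups $G\rtimes_\sigma\Z$ have \pP, and singled out torsion-free elementary amenable $G$ as a test case \cite[Sec.~5]{WWY}.

We strengthen both parts of their theorem. The main result is the following.

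\begin{theorem}\label{t1}
Let $N$ be a normal subgroup of $\Gamma$ such that $\Gamma/N$ is locally indicable. If $N$ has \pD{} and \pA{m}, then so does $\Gamma$. In particular, every matrix over the complex group ring of a locally indicable group is of determinant class.
\end{theorem}

The new assertion is \pD. The statement about ranks, which for $m=1$ is contained in \cite{JL}, comes out of the same proof. The hypothesis \pA{m} cannot be omitted, as the base group of $\Z_2\wr\Z$ shows.

Theorem~\ref{t1} can be iterated. Let $\cE$ be the smallest class of groups that contains the trivial group, is closed under directed unions, and contains $\Gamma$ whenever it contains a normal subgroup $N$ with $\Gamma/N$ finite or locally indicable. It includes \emph{Linnell's class}, which is generated from free groups by directed unions and extensions with elementary amenable quotient.

\begin{theorem}\label{t2}
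A group in $\cE$ that has \pA{m} for some $m$ has \pD, and hence \pP. This applies to
\begin{enumerate}
\item every group with a finite subnormal series whose factors are finite or locally indicable;
\item every elementary amenable group, and more generally every group in Linnell's class, whose finite subgroups have bounded order.
\end{enumerate}
\end{theorem}

If $\C G$ has no nontrivial projection, then $G$ is torsion-free. For elementary amenable $G$, the absence of such projections therefore implies \pP{} for every $G\rtimes_\sigma\Z$. This settles the test case of \cite{WWY}. The next theorem gives the obstructions.

\begin{theorem}\label{t3}
\begin{enumerate}
\item Suppose that $\C K$ contains a projection other than $0$ and $1$, and that $H$ is not locally finite. There is a selfadjoint $T\in\C[K\wr H]$ such that
\[
\ker(T-\kappa)=\{0\},\qquad \det(T-\kappa)=0
\]
for all $\kappa$ in a dense $G_\delta$ subset of $[-2,2]$.
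\item Let $K$ be any group and let $H$ be a nontrivial locally indicable group. Then $K\wr H$ has \pD{} if and only if every finite power $K^n$ has \pD{} and \pA{1}.
\end{enumerate}
\end{theorem}

By part (ii), a proof of \pD{} for all torsion-free groups would prove the strong Atiyah conjecture for all torsion-free groups. Theorems~\ref{t2} and~\ref{t3} also give exact criteria for \pP.

\begin{corollary}\label{c1}
\begin{enumerate}
\item Let $K$ and $H$ be elementary amenable. Assume that $H$ is infinite and that its finite subgroups have bounded order. Then $K\wr H$ has \pP{} if and only if $K$ is torsion-free.
\item A metabelian group has \pP{} if and only if it contains no copy of $\Z_p\wr\Z$ with $p$ prime.
\item For $G$ abelian, $G\rtimes_\sigma\Z$ has \pP{} if and only if every torsion element of $G$ has a finite $\sigma$-orbit.
\end{enumerate}
\end{corollary}

To prove Theorem~\ref{t1}, we place a semisimple ring between $\C\Gamma$ and the Haagerup--Schultz algebra of log-integrable operators \cite{HS}. As in \cite{WWY}, the analytic input is a Jensen inequality for a homomorphism onto $\Z$. Ore localization is not available for nonamenable groups. Instead, we show that rational Laurent series can be evaluated in the log-integrable algebra, even when they diverge. We then induct on the complexity of rational expressions. This kind of induction goes back to Hughes \cite{Hughes} and Dicks--Herbera--S\'anchez \cite{DHS}, and it is also the method of \cite{JL}. We give a self-contained version, with ordinals in place of their rooted trees.

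Section~\ref{s2} collects the required facts about affiliated operators. Theorems~\ref{t1} and~\ref{t2} are proved in Section~\ref{s3}. Section~\ref{s4} treats wreath products and proves Theorem~\ref{t3} and Corollary~\ref{c1}.

\section{Preliminaries}\label{s2}

\subsection{Affiliated and log-integrable operators}

Let $\cU\Gamma$ be the $*$-algebra of operators affiliated with $\cN\Gamma$. We use the following standard facts; see \cite[Chap.~8]{Lueck}.

Every matrix $X$ over $\cU\Gamma$ has a Moore--Penrose inverse $X^\dagger$ over $\cU\Gamma$. This is the unique matrix such that $XX^\dagger X=X$, $X^\dagger XX^\dagger=X^\dagger$, and both $XX^\dagger$ and $X^\dagger X$ are projections. Projections have entries in $\cN\Gamma$.

Every finitely generated right submodule of $(\cU\Gamma)^n$ is the range of a projection, and its dimension is the trace of that projection. Dimension is invariant under isomorphisms, is additive on short exact sequences, and vanishes only on the zero module. The range of $X$ has dimension $\rk X$.

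For $H\le\Gamma$ there is an inclusion $\cU H\subset\cU\Gamma$ that preserves spectral measures. Hence \pP, \pD{} and \pA{m} pass to subgroups and to directed unions.

\begin{theorem}[Haagerup--Schultz {\cite[Sec.~2]{HS}}]\label{tHS}
Let $\mathcal M$ be a von Neumann algebra with a faithful normal tracial state $\tau$. The affiliated operators $T$ with $\tau(\log^+|T|)<\infty$ form a $*$-algebra containing $\mathcal M$. For each such $T$ there is a probability measure $\nu_T$ on $\C$ such that $\int\log^+|\zeta|\,d\nu_T(\zeta)<\infty$ and
\[
\tau(\log|T-w|)=\int_\C\log|\zeta-w|\,d\nu_T(\zeta),\qquad w\in\C.
\]
\end{theorem}

For $\mathcal M=\cN\Gamma$ we denote this algebra by $\cL\Gamma$. The corresponding algebra for $M_n(\cN\Gamma)$ contains the matrix units, so it equals $M_n(\cL\Gamma)$. The formula for $\det$ makes sense on it. For $H\le\Gamma$ we have $\cL H=\cL\Gamma\cap\cU H$.

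On $(0,\infty)$, the measure $\mu_{|X^\dagger|}$ is the image of $\mu_{|X|}$ under $s\mapsto1/s$. Consequently, $X\in M_n(\cL\Gamma)$ is invertible over $\cL\Gamma$ if and only if $\det X>0$. Likewise, for a matrix $A$ over $\C\Gamma$,
\begin{equation}\label{e1}
A\text{ is of determinant class}\iff A^\dagger\text{ has entries in }\cL\Gamma.
\end{equation}

\begin{lemma}\label{l1}
Let $N\le\Gamma$ have finite index $n$. If $N$ has \pD, then so does $\Gamma$. If $N$ has \pA{m}, then $\Gamma$ has \pA{mn}.
\end{lemma}

\begin{proof}
Coset representatives identify $\ell^2(\Gamma)$ with $\ell^2(N)^n$. This gives a $*$-homomorphism $\iota:\C\Gamma\to M_n(\C N)$ with $(\Tr\otimes\tau)\circ\iota=n\tau$. Thus $\mu_{|\iota(A)|}=n\mu_{|A|}$ for every matrix $A$.
\end{proof}

\subsection{The $*$-regular closure}

Let $\cR\Gamma$ be the smallest $*$-subring of $\cU\Gamma$ that contains $\C\Gamma$ and is closed under $x\mapsto x^\dagger$. It is invariant under automorphisms of $\Gamma$, and $\cR H\subset\cR\Gamma$ for $H\le\Gamma$. Parts (i) and (ii) below are known; compare \cite[Sec.~6]{Jaikin}. We include a proof that also gives (iii).

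\begin{lemma}\label{l2}
\begin{enumerate}
\item If $\Gamma$ has \pA{m}, then every projection in $\cR\Gamma$ has trace in $\frac1m\Z$.
\item If $\Gamma$ does not have \pA{1}, then $\cR\Gamma$ contains a projection other than $0$ and $1$.
\item If $\Gamma$ has \pD, then $\cR\Gamma\subset\cL\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\cU=\cU\Gamma$. Call a right submodule $V\subset\cU^n$ \emph{definable} if
\[
V=\{a\in\cU^n\mid Aa\in B\,\cU^l\}
\]
for some matrices $A,B$ over $\C\Gamma$. Definability is preserved by finite intersections, and by images and preimages under matrices over $\C\Gamma$. The exact sequence $0\to\ker B\to\ker(A\ \ B)\to V\to0$ gives
\begin{equation}\label{e2}
\dim V=n-\rk(A\ \ B)+\rk B.
\end{equation}
Let $V^\perp=\{b\mid b^*a=0\text{ for all }a\in V\}$. Then $b\in V^\perp$ if and only if $(b,0)$ is orthogonal to $\ker(A\ \ B)$, that is, lies in the range of $(A\ \ B)^*$. Hence $V^\perp=A^*(\ker B^*)$ is definable.

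Consider the elements $x\in\cU$ whose graph $\{(a,xa)\mid a\in\cU\}$ is definable. They form a ring containing $\C\Gamma$. This ring is closed under $*$ and $\dagger$, because
\begin{align*}
b=x^*a&\iff(b,-a)\text{ is orthogonal to the graph of }x,\\
b=x^\dagger a&\iff b\in x^*\cU\text{ and }x^*xb=x^*a.
\end{align*}
Therefore every $x\in\cR\Gamma$ has a definable graph.

(i) If $p\in\cR\Gamma$ is a projection, then $p\,\cU$ is definable. Apply \eqref{e2}.

(ii) If $0$ and $1$ are the only projections, then $xx^\dagger=x^\dagger x=1$ for all nonzero $x\in\cR\Gamma$. Thus $\cR\Gamma$ is a division ring, and Gaussian elimination gives \pA{1}.

(iii) Let the graph of $x\in\cR\Gamma$ be $\{(a,b)\mid A_1a+A_2b\in B\,\cU^l\}$, and put $C=(-A_2\ \ B)$. Since $(1,x)$ is in the graph, the column $A_1$ is in the range of $C$, so $A_1=CC^\dagger A_1$. If $b$ is the first entry of $C^\dagger A_1$, this equation says that $(1,b)$ is in the graph. Hence $x=b$, and $b\in\cL\Gamma$ by \eqref{e1}.
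\end{proof}

\subsection{Natural operations on ordinals}

The natural sum $\alpha\oplus\beta$ and the natural product $\alpha\otimes\beta$ of two ordinals are obtained by adding and multiplying their Cantor normal forms as polynomials in $\omega$, with exponents added by $\oplus$. Both operations are commutative and associative, and $\otimes$ distributes over $\oplus$. Both are strictly increasing in each variable, provided for $\otimes$ that the other variable is nonzero. Put
\[
\Omega(\alpha)=\omega^{\omega^\alpha}.
\]
Then $\Omega$ is strictly increasing and $\alpha\le\Omega(\alpha)$. An ordinal is less than $\Omega(\alpha)$ exactly when all exponents in its normal form are less than $\omega^\alpha$. It follows that
\begin{equation}\label{e3}
\beta,\beta'<\Omega(\alpha)\ \Longrightarrow\ \beta\oplus\beta'<\Omega(\alpha)\ \text{ and }\ \beta\otimes\beta'<\Omega(\alpha).
\end{equation}

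\section{Locally indicable extensions and determinant class}\label{s3}

\subsection{Evaluation of rational Laurent series}\label{ss1}

Fix a group $H$, a surjective homomorphism $\varphi:H\to\Z$, and $t\in H$ with $\varphi(t)=1$. For $|w|=1$, the map $h\mapsto w^{\varphi(h)}h$ is implemented by a diagonal unitary on $\ell^2(H)$. It extends to a $*$-automorphism $\alpha_w$ of $\cL H$ that preserves spectral measures. The elements of
\[
\cL_k=\{x\in\cL H\mid \alpha_w(x)=w^kx\text{ whenever }|w|=1\}
\]
are said to have \emph{degree} $k$. Note that $\cL_j\cL_k\subset\cL_{j+k}$ and $\cL(\ker\varphi)\subset\cL_0$. We need the following form of Jensen's inequality.

\begin{lemma}\label{l3}
If $T\in M_n(\cL_1)$, then $\det(1-T)\ge1$. In particular, $1-T$ is invertible over $\cL H$.
\end{lemma}

\begin{proof}
For $|w|=1$, applying $\alpha_{\overline w}$ gives $\det(T-1)=\det(\overline wT-1)=\det(T-w)$. Average over the unit circle with respect to normalized Haar measure. By Theorem~\ref{tHS},
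\[
\frac1n\log\det(T-1)=\int_{|w|=1}\int_\C\log|\zeta-w|\,d\nu_T(\zeta)\,dw=\int_\C\log^+|\zeta|\,d\nu_T(\zeta)\ge0.
\]
The integrals may be exchanged because the integrand is bounded above by the integrable function $\log(1+|\zeta|)$.
\end{proof}

Let $\cL H((z))$ be the ring of formal Laurent series $\xi=\sum_{k\ge k_0}\xi_kz^k$ in a central variable $z$. The next proposition allows us to substitute $z=1$ in a large subring, with no convergence assumption.

\begin{proposition}\label{p1}
There are a subring $\cQ\subset\cL H((z))$ and a ring homomorphism $\ev:\cQ\to\cL H$ with the following properties.
\begin{enumerate}
\item Every $\xi\in\cQ$ satisfies $\xi_k\in\cL_k$ for all $k$. If $a\in\cL_k$, then $az^k\in\cQ$ and $\ev(az^k)=a$.
\item Let $e\in\cL_0$ be a projection and let $0\ne\xi\in e\cQ e$. If the lowest nonzero coefficient of $\xi$ is invertible in $e(\cL H)e$, then $\xi$ is invertible in $e\cQ e$.
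\end{enumerate}
\end{proposition}

\begin{proof}
By a \emph{pencil} we mean a matrix $P(z)=C-zT$ with $C\in GL_n(\cL_0)$ and $T\in M_n(\cL_1)$, for some $n$. A pencil is invertible over $\cL H[[z]]$, and $P(1)=C(1-C^{-1}T)$ is invertible over $\cL H$ by Lemma~\ref{l3}. Let $\cP$ be the set of power series
\[
\xi=uP(z)^{-1}v,
\]
where $P$ is a pencil, $u$ is a row over $\cL_0$, and $v$ is a column over $\cL_0$. Then $\xi_k\in\cL_k$. We wish to put $\ev(\xi)=uP(1)^{-1}v$. Replacing $T,v$ by $C^{-1}T,C^{-1}v$, we can always arrange that $C=1$.

\smallskip
\noindent\emph{Step 1: if $uP(z)^{-1}v=0$, then $uP(1)^{-1}v=0$.}
Take $C=1$, so that $uT^kv=0$ for all $k\ge0$. Let $p_k=(T^kv)(T^kv)^\dagger$, and let $p=\sup_kp_k\in M_n(\cN H)$. For a matrix $X$ over $\cU H$, the equation $XT^kv=0$ is equivalent to $p_k\le1-X^\dagger X$. If it holds for all $k$, then $Xp=0$.

Apply this to $X=u$ and to $X=(1-p)T$. We find that $V=p(\cU H)^n$ is annihilated by $u$ and is invariant under $T$. It also contains $v$. Since $1-T$ is invertible, the submodule $(1-T)V\subset V$ has the same dimension as $V$, and so equals $V$. Hence $(1-T)^{-1}v\in V$ and $u(1-T)^{-1}v=0$.

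\smallskip
\noindent\emph{Step 2: $\cP$ is a ring and $\ev$ is a well-defined homomorphism.}
The identities
\begin{align*}
uP^{-1}v\pm u'P'^{-1}v'&=\begin{pmatrix}u&\pm u'\end{pmatrix}\begin{pmatrix}P&0\\0&P'\end{pmatrix}^{-1}\begin{pmatrix}v\\v'\end{pmatrix},\\
(uP^{-1}v)(u'P'^{-1}v')&=\begin{pmatrix}u&0\end{pmatrix}\begin{pmatrix}P&-vu'\\0&P'\end{pmatrix}^{-1}\begin{pmatrix}0\\v'\end{pmatrix}
\end{align*}
hold both formally and at $z=1$, and the block matrices in them are pencils. The first identity and Step~1 show that $\ev$ is well defined. The two identities then show that it is a ring homomorphism.

Clearly $\cL_0\subset\cP$, and $\ev$ is the identity on $\cL_0$. The pencil $\left(\begin{smallmatrix}1&-tz\\0&1\end{smallmatrix}\right)$ shows that $s=tz$ belongs to $\cP$ and that $\ev(s)=t$.

\smallskip
\noindent\emph{Step 3: if $\xi\in\cP$ and $\xi_0=1$, then $\xi^{-1}\in\cP$.}
Here $uC^{-1}v=1$. The constant term of $\left(\begin{smallmatrix}P&v\\u&0\end{smallmatrix}\right)$ has Schur complement $-1$, so this matrix is a pencil. The lower right entry of its inverse is $-\xi^{-1}$.

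\smallskip
\noindent\emph{Step 4: Laurent series.}
Conjugation by $s$ preserves $\cP$, since it conjugates $u,P,v$ by $t$. Moreover, $\ev(s\xi s^{-1})=t\ev(\xi)t^{-1}$. Hence $\cQ=\bigcup_{j\ge0}s^{-j}\cP$ is a ring, and $\ev(s^{-j}\xi)=t^{-j}\ev(\xi)$ extends $\ev$ to a homomorphism on $\cQ$. Since $az^k=s^k(t^{-k}a)$, property (i) holds.

If $\xi=u(1-zT)^{-1}v\in\cP$ has zero constant term, then
\[
s^{-1}\xi=(t^{-1}uT)(1-zT)^{-1}v\in\cP.
\]
Repeating this, we see that every element of $\cQ$ without negative powers of $z$ belongs to $\cP$.

Now let $\xi$ be as in (ii), with lowest term $yz^k$. The inverse $y^{-1}$ in $e(\cL H)e$ has degree $-k$, by uniqueness of inverses. The series $\eta=y^{-1}z^{-k}\xi+(1-e)$ lies in $\cP$ and has constant term $1$, so it is invertible by Step~3. It commutes with $e$. Thus $\xi=yz^k\cdot e\eta$ is invertible in $e\cQ e$.
\end{proof}

\subsection{Division rings of log-integrable operators}\label{ss2}

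Let $N$ and $\Gamma$ satisfy the hypotheses of Theorem~\ref{t1}, and put $R=\cR N$. The ring $R$ is normalized by $\Gamma$. By Lemma~\ref{l2}, we have $R\subset\cL N$, and every nonzero projection of $R$ has trace at least $1/m$. We can therefore write
\[
1=e_1+\cdots+e_n,\qquad \tau(e_i)\in\tfrac1m\Z,
\]
where the $e_i$ are pairwise orthogonal minimal projections of $R$. Define
\[
\cG_{ij}=\Bigl(\,\bigcup_{g\in\Gamma}e_iRge_j\Bigr)\setminus\{0\}\subset\cL\Gamma.
\]
An element $u\in\cG_{ij}$ has the form $xg$ with $0\ne x\in e_iR(ge_jg^{-1})$. Minimality gives $xx^\dagger=e_i$ and $x^\dagger x=ge_jg^{-1}$. Since $u^\dagger=g^{-1}x^\dagger$, we obtain
\begin{equation}\label{e4}
uu^\dagger=e_i,\qquad u^\dagger u=e_j,\qquad u^\dagger\in\cG_{ji},\qquad \cG_{ij}\cG_{jk}\subset\cG_{ik}.
\end{equation}

Fix $i$ and write
\[
e=e_i,\qquad \cA=e(\cL\Gamma)e,\qquad \cG=\cG_{ii},\qquad E=eRe.
\]
Then $\cG$ is a group of units of $\cA$, the ring $E$ is a division ring, and $E^\times$ is a normal subgroup of $\cG$. When $N$ is trivial, we simply have $e=1$, $E=\C$ and $\cG=\C^\times\Gamma$. In this subsection, \emph{unit} means unit of $\cA$.

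We define formal \emph{expressions} $f$ recursively, together with a value $\val f\in\cA$ and an ordinal weight $|f|\ge1$:
\[
\begin{array}{l|l|l|l}
\text{expression}&\text{condition}&\text{value}&\text{weight}\\ \hline
a&a\in E^\times&a&1\\
f+f'u&u\in\cG&\val f+(\val f')u&|f|\oplus|f'|\\
f\cdot f'&&(\val f)(\val f')&|f|\otimes|f'|\\
f^{-1}&\val f\text{ is a unit}&(\val f)^{-1}&\Omega(|f|)
\end{array}
\]
The elements $u$ used in the second rule are the \emph{labels} of the expression. The weight of a subexpression of $f$ is at most $|f|$. Let
\[
\cD=\{(\val f)u\mid f\text{ is an expression},\ u\in\cG\}.
\]
The \emph{complexity} $c(x)$ of a nonzero $x\in\cD$ is the least weight of an expression $f$ with $x\in(\val f)\cG$. We put $c(0)=0$. Thus $c(u)=1$ and $c(xu)=c(x)$ for $u\in\cG$.

\begin{lemma}\label{l4}
The set $\cD$ is a subring of $\cA$ containing $\cG$. For $x,y\in\cD$,
\[
c(x+y)\le c(x)\oplus c(y),\qquad c(xy)\le c(x)\otimes c(y).
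\]
If $x\in\cD$ is a unit, then $x^{-1}\in\cD$ and $c(x^{-1})\le\Omega(c(x))$.
\end{lemma}

\begin{proof}
For $u\in\cG$, conjugate all labels of $f$, and all elements of $E^\times$ occurring in $f$, by $u$. The resulting expression $f^u$ has weight $|f|$ and value $u(\val f)u^{-1}$. If $x=(\val f)u$ and $y=(\val f')u'$, then
\[
x+y=\val\bigl(f+f'(u'u^{-1})\bigr)u,\qquad xy=\val\bigl(f\cdot (f')^u\bigr)uu'.
\]
If $x$ is a unit, then $x^{-1}=\val\bigl((f^{-1})^{u^{-1}}\bigr)u^{-1}$. Finally, $-e\in\cG$, and the inequalities are trivial when $x$ or $y$ is zero.
\end{proof}

\begin{proposition}\label{p2}
The ring $\cD$ is a division ring.
\end{proposition}

\begin{proof}
By Lemma~\ref{l4}, it suffices to show that every nonzero element of $\cD$ is a unit. Suppose not, and let $x$ be a nonzero nonunit of least complexity. After multiplying by an element of $\cG$, we may assume that $x=\val f$ with $|f|=c(x)$. Every subexpression $h$ of $f$ then satisfies
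\begin{equation}\label{e5}
c(\val h)=|h|.
\end{equation}
Indeed, by Lemma~\ref{l4} and strict monotonicity of $\oplus$, $\otimes$ and $\Omega$, a strict inequality for $h$ would propagate to $f$. In particular, $\val h\ne0$.

For each label $u$ of $f$, choose $g_u\in\Gamma$ with $u\in eRg_ue$. Let $H$ be generated by $N$ and these finitely many elements. If $H=N$, then all labels lie in $E$. In that case $x\in E^\times$, which is impossible.

Thus $H/N$ is a nontrivial finitely generated subgroup of $\Gamma/N$, and there is a surjection $\varphi:H\to\Z$ that vanishes on $N$. We use the notation of Subsection~\ref{ss1} for this $\varphi$. Then $E\subset\cL_0$, each label $u$ has degree $\varphi(g_u)$, and
\begin{equation}\label{e6}
\text{some label of $f$ has nonzero degree.}
\end{equation}
If a unit $y$ lies in $\cL H$, then its inverse is $y^\dagger\in\cU H\cap\cL\Gamma=\cL H$. So $y$ is invertible in $e(\cL H)e$, as required in Proposition~\ref{p1}(ii).

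\medskip
\noindent\textbf{Claim.} \emph{For each subexpression $h$ of $f$ there is a series $\xi\in e\cQ e$, with coefficients in $\cD$ and $\ev(\xi)=\val h$, such that}
\begin{enumerate}[label=\textup{(\alph*)}]
\item \emph{$\bigoplus_{k\in F}c(\xi_k)\le|h|$ for every finite $F\subset\Z$;}
\item \emph{if $\xi$ has only one nonzero term, then this term and all labels of $h$ have degree zero.}
\end{enumerate}

Such a series is nonzero, since $\val h\ne0$. We record two further consequences.

If $\xi$ has a single term, its coefficient is $\val h$. By \eqref{e5}, this coefficient has complexity exactly $|h|$.

If $\xi$ has at least two terms, then (a) gives $c(\xi_k)<|h|\le c(x)$ for all $k$. By the choice of $x$, every nonzero coefficient of $\xi$ is then a unit. Hence $\xi$ is invertible in $e\cQ e$ by Proposition~\ref{p1}(ii).

We prove the claim by induction on the construction of $h$. For $h=a\in E^\times$, take $\xi=a$. In the other cases, let $\xi'$ and $\xi''$ be the series already attached to $h'$ and $h''$.

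\smallskip
\noindent\emph{Case 1: $h=h'+h''u$.}
Let $j$ be the degree of $u$, and put $\xi=\xi'+\xi''uz^j$. Then $c(\xi_k)\le c(\xi'_k)\oplus c(\xi''_{k-j})$, which gives (a).

If $\xi$ has a single term, of degree $k$, then
\[
|h'|\oplus|h''|=c(\xi_k)\le c(\xi'_k)\oplus c(\xi''_{k-j}).
\]
By (a) for $h'$ and $h''$, this forces $c(\xi'_k)=|h'|$ and $c(\xi''_{k-j})=|h''|$. By (a) again, all other coefficients of $\xi'$ and $\xi''$ vanish. Now (b) for $h'$ and $h''$ shows that $k=k-j=0$ and that their labels have degree zero. Since also $j=0$, (b) holds for $h$.

\smallskip
\noindent\emph{Case 2: $h=h'\cdot h''$.}
Put $\xi=\xi'\xi''$. For a finite set $F$ there are finite sets $F'$ and $F''$ such that
\[
\bigoplus_{k\in F}c(\xi_k)\le\bigoplus_{j\in F',\ l\in F''}c(\xi'_j)\otimes c(\xi''_l)\le|h'|\otimes|h''|,
\]
by distributivity. This is (a).

Suppose that one of $\xi',\xi''$ has at least two terms. Its lowest coefficient is then a unit, of complexity less than the weight of the corresponding factor. The product of the two lowest coefficients is therefore nonzero, and it has complexity less than $|h|$. It is a coefficient of $\xi$, so $\xi$ cannot have a single term.

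Consequently, if $\xi$ has a single term, then so do $\xi'$ and $\xi''$, and (b) follows by induction.

\smallskip
\noindent\emph{Case 3: $h=(h')^{-1}$.}
If $\xi'$ has a single term, then $\val h'$ and all labels of $h'$ have degree zero. The constant series $\xi=(\val h')^{-1}$ satisfies (a) and (b).

Otherwise $\xi'$ is invertible in $e\cQ e$, and we let $\xi$ be its inverse. Then $\ev(\xi)=\val h$. If $yz^j$ is the lowest term of $\xi'$, then
\[
\xi=\sum_{l\ge0}\Bigl(-\sum_{k\ge1}y^{-1}\xi'_{j+k}z^k\Bigr)^ly^{-1}z^{-j}.
\]
Each coefficient of $\xi$ is a finite sum of products of $-e$, $y^{-1}$ and coefficients of $\xi'$. All these factors lie in $\cD$ and have complexity less than $\Omega(|h'|)=|h|$. For $y^{-1}$, this follows from $c(y)<|h'|$. By \eqref{e3}, (a) holds with strict inequality. In particular, $\xi$ does not have a single term, and (b) is vacuous. The claim is proved.

\medskip
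Apply the claim to $h=f$. By \eqref{e6} and (b), the series $\xi$ has at least two terms, so it is invertible in $e\cQ e$. Then $x=\ev(\xi)$ is a unit, a contradiction.
\end{proof}

\subsection{The extension theorem and its consequences}

\begin{proof}[Proof of Theorem~\ref{t1}]
Proposition~\ref{p2} gives, for each $i$, a division ring $\cD_i$ with
\[
\cG_{ii}\subset\cD_i\subset e_i(\cL\Gamma)e_i.
\]
By \eqref{e4}, the condition $\cG_{ij}\ne\varnothing$ defines an equivalence relation $i\sim j$. Choose one representative of each class, and let $o(i)$ be the representative of the class of $i$. Choose $w_i\in\cG_{o(i),i}$, and put
\[
S=\sum_{i\sim j}w_i^\dagger\,\cD_{o(i)}\,w_j\subset\cL\Gamma.
\]
We have $w_i^\dagger w_i=e_i$ and $w_jw_k^\dagger=\delta_{jk}e_{o(j)}$. Hence $S$ is a finite product of matrix rings over division rings, and $S=\bigoplus_ie_iS$ is a decomposition into simple right modules.

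Let $g\in\Gamma$ and $a\in\C$. If $e_i(ag)e_j\ne0$, then $i\sim j$ and
\[
e_i(ag)e_j=w_i^\dagger\bigl(w_i(ag)w_j^\dagger\bigr)w_j,\qquad w_i(ag)w_j^\dagger\in\cG_{o(i),o(i)}.
\]
Summing over $i$ and $j$, we obtain $\C\Gamma\subset S$.

Now let $A$ be a $k\times l$ matrix over $\C\Gamma$. Since $S$ is semisimple, there is a matrix $X$ over $S$ with $AXA=A$. Then
\[
A^\dagger=(A^\dagger A)\,X\,(AA^\dagger).
\]
The outer factors are projections, and $X$ has entries in $\cL\Gamma$. By \eqref{e1}, $A$ is of determinant class.

The matrix $AX$ is idempotent, and $AXS^k$ is isomorphic to a finite direct sum of modules $e_iS$. Tensoring with $\cU\Gamma$ shows that $A(\cU\Gamma)^l=AX(\cU\Gamma)^k$ is isomorphic to a finite direct sum of modules $e_i\,\cU\Gamma$. Thus $\rk A\in\frac1m\Z$.

The last assertion of the theorem is the case $N=\{1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
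Consider the class of groups that either have \pD{} or fail \pA{m} for every $m$. It contains the trivial group. Since \pA{m} passes to subgroups, the class is closed under directed unions. For the same reason, Lemma~\ref{l1} and Theorem~\ref{t1} show that it is closed under extensions with finite or locally indicable quotient. It therefore contains $\cE$, which proves the first assertion.

The groups in (i) lie in $\cE$. They have \pA{m} for some $m$, by Lemma~\ref{l1} and Theorem~\ref{t1}.

For (ii), we first check that $\cE$ is closed under extensions. Consider the groups $Q$ such that every extension with kernel in $\cE$ and quotient $Q$ lies in $\cE$. Taking preimages shows that these groups form a class with the closure properties defining $\cE$. Hence every $Q\in\cE$ is among them.

The class $\cE$ contains all finite, abelian and free groups. By Chou's theorem \cite{Chou}, every elementary amenable group is obtained from finite and abelian groups by extensions and directed unions. Thus $\cE$ contains Linnell's class. Finally, Linnell's theorem states that a group in his class whose finite subgroups have bounded order has \pA{m}, with $m$ the least common multiple of these orders \cite{Linnell}, \cite[Chap.~10]{Lueck}.
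\end{proof}

\begin{example}
Theorem~\ref{t2} covers all virtually polycyclic groups and all torsion-free solvable groups. It covers all left-orderable amenable groups, which are locally indicable by a theorem of Morris \cite{Morris}. It also covers one-relator groups, which are virtually locally indicable (see \cite[Sec.~1]{JL}), and free-by-cyclic groups. Bi-orderable groups are locally indicable, so right-angled Artin groups, virtually special groups and Thompson's group $F$ have \pD{} as well.
\end{example}

\begin{remark}
Twisting a finite free $\C\Gamma$-chain complex by a finite-dimensional representation produces another such complex. For the groups in Theorem~\ref{t2}, every twisted complex is therefore of determinant class. This answers the first half of \cite[Question~0.3]{LueckTwist} for these groups. The second half also requires that twisting preserve $L^2$-acyclicity; for locally indicable groups, see Kielak--Sun \cite{KS}.
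\end{remark}

\begin{remark}
Property \pD{} in Theorem~\ref{t2} cannot be strengthened to a power bound on $\mu_{|A|}((0,\varepsilon))$. Kotowski--Vir\'ag found group ring elements of lattices in Sol whose spectral mass near zero is of order $|\log\varepsilon|^{-2}$ \cite{KV}.
\end{remark}

\section{Wreath products and the Li--Thom question}\label{s4}

\subsection{Injective operators with zero determinant}

Write $K\wr H=\bigl(\bigoplus_HK\bigr)\rtimes H$, and identify $K$ with the summand at the identity. The eigenvectors in the next proof are those of Dicks--Schick \cite{DS}, in the percolation form of Lehner--Neuhauser--Woess \cite{LNW}. A Baire category argument replaces the continued fractions of \cite{WWY}, so the full spectral measure is not needed.

\begin{proposition}\label{p3}
Let $p\in\cN K$ be a projection other than $0$ and $1$. Let $\Sigma\subset H\setminus\{1\}$ be a finite symmetric set that generates an infinite subgroup, and put
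\[
T=\sum_{s\in\Sigma}psp\in\cN(K\wr H).
\]
For all $\kappa$ in a dense $G_\delta$ subset of $[-2,2]$, the operator $T-\kappa$ is injective and $\det(T-\kappa)=0$.
\end{proposition}

\begin{proof}
The operator $T$ is selfadjoint. Fix $n\ge1$ and choose a geodesic path $h_1,\ldots,h_n$ in the Cayley graph of $\langle\Sigma\rangle$. Then $h_i^{-1}h_j\in\Sigma$ if and only if $|i-j|=1$. Let $F=\{h_1,\ldots,h_n\}$ and $p_h=hph^{-1}$, and put
\[
q=\prod_{h\in F}p_h\prod_{h\in F\Sigma\setminus F}(1-p_h).
\]
The factors belong to different copies of $\cN K$. Hence $q$ is a projection of trace
\[
\tau(p)^n(1-\tau(p))^{|F\Sigma\setminus F|}>0.
\]
The vectors $v_i=h_i^{-1}q\delta_1\in\ell^2(K\wr H)$ are nonzero. They are orthogonal, since they are supported on different cosets of the base group.

For $h\in F\cup F\Sigma$, the operator $ph^{-1}q=h^{-1}p_hq$ equals $h^{-1}q$ if $h\in F$, and is zero otherwise. Consequently,
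\[
Tv_i=\sum_{s\in\Sigma}p\,(h_is^{-1})^{-1}q\delta_1=v_{i-1}+v_{i+1},\qquad v_0=v_{n+1}=0.
\]
Thus $2\cos(\pi j/(n+1))$ is an eigenvalue of $T$ for $1\le j\le n$. As $n$ varies, these numbers form a dense subset of $[-2,2]$.

Let $\mu$ be the spectral measure of $T$ with respect to $\tau$. Since $\tau$ is faithful, the eigenvalues of $T$ are the atoms of $\mu$, and there are only countably many. The function
\[
\log\det(T-\kappa)=\inf_{\varepsilon>0}\int\log(|s-\kappa|+\varepsilon)\,d\mu(s)
\]
is upper semicontinuous in $\kappa$. The set on which it equals $-\infty$ is therefore a $G_\delta$ set, and it contains every eigenvalue. Its intersection with $[-2,2]$ is thus a dense $G_\delta$ subset of $[-2,2]$. By Baire's theorem, it remains so after the eigenvalues are removed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Part (i) is Proposition~\ref{p3} with $p\in\C K$.

For (ii), suppose first that every $K^n$ has \pD{} and \pA{1}. Then so does their directed union $\bigoplus_HK$, and Theorem~\ref{t1} gives \pD{} for $K\wr H$.

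Conversely, suppose that $K\wr H$ has \pD. Since $H$ contains a copy of $\Z$, the group $K\wr H$ contains $K\wr\Z$. The latter has a subgroup of index $n$ isomorphic to $\Lambda=K^n\wr\Z$. Hence $\Lambda$ and $K^n$ have \pD.

Assume that $K^n$ fails \pA{1}. By Lemma~\ref{l2}(ii), there is a projection $p\ne0,1$ in $\cR(K^n)$. Let $t$ generate the factor $\Z$ of $\Lambda$. Proposition~\ref{p3} gives $\kappa$ such that
\[
x=p(t+t^{-1})p-\kappa\in\cR\Lambda
\]
is injective and $\det x=0$. However, $x^{-1}=x^\dagger\in\cR\Lambda\subset\cL\Lambda$ by Lemma~\ref{l2}(iii). This implies $\det x>0$, a contradiction.
\end{proof}

\begin{example}
Let $H$ be the first Grigorchuk group. Then $\Z_2\wr H$ is a finitely generated amenable torsion group that fails \pP. Having no element of infinite order, it contains none of the groups $K\wr\Z$ of \cite{WWY}.
\end{example}

\subsection{Criteria for positivity}

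\begin{lemma}\label{l5}
Let $\Gamma$ be a finitely generated metabelian group, and let $B_0$ be the torsion subgroup of $B=[\Gamma,\Gamma]$. If $B_0$ is finite, then $\Gamma$ has \pD. If $B_0$ is infinite, then $\Gamma$ contains $\Z_p\wr\Z$ for some prime $p$.
\end{lemma}

\begin{proof}
Put $Q=\Gamma/B$. The torsion subgroup of $Q$ is finite. If $B_0$ is also finite, then the finite subgroups of $\Gamma$ have bounded order, and Theorem~\ref{t2} applies.

Suppose that $B_0$ is infinite. The group $B$ is a finitely generated module over the noetherian ring $\Z Q$. Hence $B_0$ is a finitely generated submodule, and so has finite exponent. It follows that the submodule $\{b\in B\mid b^p=1\}$ is infinite for some prime $p$. Being finitely generated, it contains an element $b$ that generates an infinite module $\mathbb F_pQ/I$.

If the images of a finite generating set of $Q$ were all algebraic over $\mathbb F_p$, the commutative algebra $\mathbb F_pQ/I$ would be finite. So some $t\in\Gamma$ has transcendental image in it. The conjugates $t^kbt^{-k}$, $k\in\Z$, are then linearly independent over $\mathbb F_p$, and $\langle b,t\rangle\cong\Z_p\wr\Z$.
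\end{proof}

\begin{proof}[Proof of Corollary~\ref{c1}]
(i) If $K$ is torsion-free, every finite subgroup of $K\wr H$ embeds in $H$, and Theorem~\ref{t2}(ii) applies. Otherwise, averaging over a nontrivial finite subgroup gives a nontrivial projection in $\C K$. The hypotheses imply that $H$ is not locally finite, so Theorem~\ref{t3}(i) applies.

(ii) A group containing $\Z_p\wr\Z$ fails \pP{} by (i). If a metabelian group contains no such subgroup, then all its finitely generated subgroups have \pD{} by Lemma~\ref{l5}. Hence so does the group itself.

(iii) Suppose that every torsion element of $G$ has a finite $\sigma$-orbit. Then every torsion element of $G\rtimes_\sigma\Z$ has a finite conjugacy class. This excludes $\Z_p\wr\Z$, and (ii) gives \pP.

Conversely, let $a\in G$ be a torsion element with infinite orbit, and let $M$ be the subgroup generated by this orbit. Then $M$ is an infinite torsion group, and $M\rtimes_\sigma\Z$ is finitely generated. Its commutator subgroup is $(\sigma-1)M$. The quotient $M/(\sigma-1)M$ is generated by the image of $a$, so it is finite. Thus $(\sigma-1)M$ is an infinite torsion group. By Lemma~\ref{l5} and (ii), \pP{} fails.
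\end{proof}

\section{Concluding Remark}

Two problems are left open. The first concerns torsion-free groups outside $\cE$. Theorem~\ref{t3}(ii) shows that \pD{} for all of them is at least as hard as the strong Atiyah conjecture. Theorem~\ref{t2} suggests that integrality of ranks may be the only obstacle.

\begin{question}
Does every amenable group with \pA{1} have \pD?
\end{question}

The second problem is quantitative. The induction in Proposition~\ref{p2} gives no explicit lower bound for $\det A$. In particular, we have not proved L\"uck's determinant conjecture for locally indicable groups. For injective square matrices over $\Z\Gamma$, that conjecture predicts $\det A\ge1$. It holds for sofic groups \cite{ES}, and a counterexample for general groups has been announced in \cite{OpenAI}.

\end{document}
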